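\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\cMR}{\mathcal{MR}}
\newcommand{\mr}{\mathit{mr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Optimal estimates of the $L^p$ maximal regularity constant\\ for nonautonomous operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Abstract}
We determine how large the $L^p$ maximal regularity constant $[A]$ of a relatively continuous operator $A:I\to\cL(D,X)$ can be, given its range of relative continuity and the constants of the frozen operators $A(t)$. The basic estimate is
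\[
[A]\le 2\,\inf_{t\in I}\,[A(t)]\,\exp\Big(9\int_I\lambda_A\Big),
\]
where the rate $\lambda_A(t)$ depends only on $A(t)$ and on the modulus of continuity of $A$. For every range of relative continuity, the resulting bound is attained up to constant factors in the data and in the exponent. For ranges of H\"older type it improves the estimate of Belin and Lafitte and reaches the endpoint of their integrability condition. We also settle their question on the size of $[A+\lambda]$ as $\lambda\to\pm\infty$, and we weaken their growth condition for nonlocal quasilinear equations.

\medskip\noindent
Keywords: maximal regularity constant, frozen coefficients, relative continuity, dyadic gluing, quasilinear equations.

\section{Introduction}

Let $D\hookrightarrow X$ be Banach spaces and let $I=(a,b)$ be a bounded interval. A family of operators $A(t)\in\cL(D,X)$ has $L^p$ maximal regularity when the Cauchy problem
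\begin{equation}\label{eq:cp}
u'(t)+A(t)u(t)=f(t)\quad (t\in I),\qquad u(a)=0,
\end{equation}
has exactly one solution in $L^p(I;D)\cap W^{1,p}(I;X)$ for each $f\in L^p(I;X)$. The norm $[A]$ of the map $f\mapsto u$ is the quantity that enters fixed point arguments for nonlinear equations. This paper addresses four questions about it.
\begin{enumerate}
\item[(Q1)] How is $[A]$ controlled by the autonomous constants $[A(t)]$ and the time regularity of $A$?
\item[(Q2)] Which estimates of this kind are optimal?
\item[(Q3)] How does $[A+\lambda]$ compare with $[A]$ when $|\lambda|$ is large?
\item[(Q4)] Which growth conditions for quasilinear equations follow?
\end{enumerate}

The \emph{qualitative} theory is well established. If every $A(t)$, $t\in\overline I$, is maximally regular, then so is $A$, provided it is norm continuous (Pr\"uss and Schnaubelt \cite{PS}, Amann \cite{Am}) or only relatively continuous (Arendt, Chill, Fornaro and Poupaud \cite{ACFP}). Theewis and Veraar \cite{TV} have recently treated critical lower order perturbations that are singular in time.

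On the \emph{quantitative} side, Egert, Giesselmann and Hoffmann \cite{EGH} bound the autonomous constant for a class of contraction semigroups. For nonautonomous operators the closest work, and the best estimate known to us, is that of Belin and Lafitte \cite{BL}. To describe it in the simplest case, let $I=(0,1)$ and $\|A(t)-A(s)\|\le|t-s|^{1/\alpha}$, and put $K(t)=[A(t)]$ and $M(t)=\sup_{\tau\ge0}\|e^{-\tau A(t)}\|$. They prove, for each $r>1$,
\[
\log[A]\le C\,\Gamma^{\frac r{r-1}}(1+\log\Gamma),\qquad
\Gamma=\big\|(K+1)^\alpha(M+1)^\alpha\big\|_{L^r(I)},
\]
with $C$ depending on $\|A\|_\infty$, $p$, $r$ and $\alpha$. In the same situation we obtain
\[
\log[A]\le C_\alpha\int_I K(t)^\alpha\,dt .
\]
The power $r/(r-1)$, the logarithm, the semigroup bound and the dependence on $p$ and $\|A\|_\infty$ all disappear, and $r=1$ is allowed. The integral has the right order for every prescribed profile $K\geq 1$ compatible with the H\"older condition, and no estimate holds with $r<1$. We prove upper and lower bounds of this kind for arbitrary ranges of relative continuity.

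Freezing coefficients and absorbing lower order terms by exponential weights are standard devices \cite{PS,ACFP,BL}. Stability criteria based on frozen systems are also classical in control theory and for ordinary differential equations, see \cite{ZW,HI}. That stable frozen matrices can produce growing solutions is shown by the well-known example of Markus and Yamabe \cite{MY}. Our main tool is a gluing inequality that uses no trace norm. We apply it along a dyadic tree, with a different exponential weight at each node.

Section~\ref{s:main} sets the notation and states the results. Section~\ref{s:pert} deals with exponential weights and answers (Q3). Section~\ref{s:glue} contains the gluing argument. Questions (Q1) and (Q2) are answered in Section~\ref{s:proofs}, and (Q4) in Section~\ref{s:ql}.

\section{Main results}\label{s:main}

We use the norms of \cite{BL}, so that the constants can be compared directly.

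\subsection{Operators and spaces}

Fix conjugate exponents $p,q\in(1,\infty)$. The embedding $D\hookrightarrow X$ is continuous and dense, but need not be compact. A \emph{nonautonomous operator} is a bounded map $A:\overline I\to\cL(D,X)$ such that $A(\cdot)x$ is Bochner measurable for every $x\in D$. We write $\|A\|_\infty$ for the essential supremum of its norm.

For an open interval $J\subset I$, let $\MR^p(J)=L^p(J;D)\cap W^{1,p}(J;X)$, with
\[
\|u\|_{\MR^p(J)}^p=\|u\|_{L^p(J;X)}^p+\|u\|_{L^p(J;D)}^p+|J|^p\|u'\|_{L^p(J;X)}^p .
\]
The subspace of functions vanishing at the left endpoint is $\MR_0^p(J)$. For a scalar or $X$-valued function $g$ and $\lambda\ge0$, set
\[
|g|_{\lambda,J}=\Big(\int_Je^{-p\lambda(s-a)}\|g(s)\|^p\,ds\Big)^{1/p},\qquad |g|_\lambda=|g|_{\lambda,I}.
\]
The integral of a nonnegative function that is not known to be measurable means the lower integral, that is, the supremum of the integrals of its measurable minorants.

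\subsection{The maximal regularity constant}

Define $L_A^J:\MR^p_0(J)\to L^p(J;X)$ by $L_A^Ju=u'+A(\cdot)u$. The superscript is omitted when the interval is clear. We write $A\in\cMR_p(I)$ if $L_A^I$ is bijective and the graph norm of each $A(t)$, $t\in I$, is equivalent to $\|\cdot\|_D$. In that case
\[
[A]=\|(L_A^I)^{-1}\|_{\cL(L^p(I;X),\MR^p(I))}.
\]
Such an operator is called \emph{causal} if $L_A^{(a,c)}$ is injective for every $c\in I$. This property is part of the definition of maximal regularity in \cite{TV}.

The autonomous members of $\cMR_p(I)$ form the class $\mr_p(I)$. For them the condition on the graph norm follows from bijectivity, as one sees by testing on $u(s)=(s-a)x$. We say that $A_0\in\mr_p(I)$ \emph{has constants} $(K,M)$ if
\begin{equation}\label{eq:KM}
[A_0]\le K\qquad\text{and}\qquad \lambda|v|_\lambda\le M|L_{A_0}v|_\lambda\quad\text{for all }\lambda>0,\ v\in\MR_0^p(I).
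\end{equation}
By Lemma~\ref{l:frozen}, one may take for $M$ either $K/|I|$ or a bound of the semigroup generated by $-A_0$.

\subsection{Relative continuity and the local rate}

The modulus of continuity of $A$ in the direction $x\in D$ is
\[
\omega(h,x)=\sup\big\{\|A(s)x-A(s')x\|_X:\ s,s'\in\overline I,\ |s-s'|\le h\big\}.
\]
It is a continuous seminorm in $x$, it is nondecreasing in $h$, and $\omega(kh,x)\le k\,\omega(h,x)$ for integers $k\geq1$. A pair of functions $\delta>0$, $\eta\ge0$ on $(0,\infty)$ is a \emph{range of relative continuity} of $A$ if
\[
\omega(\delta(\epsilon),x)\le\epsilon\|x\|_D+\eta(\epsilon)\|x\|_X\qquad(\epsilon>0,\ x\in D).
\]
The operators that admit a range are the relatively continuous ones \cite{ACFP,BL}. A range is of \emph{H\"older type} if
\begin{equation}\label{eq:holder}
\delta(\epsilon)=m_\delta\epsilon^\alpha,\qquad\eta(\epsilon)=m_\eta\epsilon^{-\beta},\qquad \alpha\ge1,\quad\beta\ge0,\quad 0<m_\delta\le1,\quad m_\eta\ge0 .
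\end{equation}

\begin{df}
Suppose that $A(t)\in\mr_p(I)$. A number $\lambda>0$ is \emph{admissible at} $t$ if
\begin{equation}\label{eq:adm}
|\omega(1/\lambda,v)|_\lambda\le\tfrac12\,|L_{A(t)}v|_\lambda\qquad\text{for all }v\in\MR_0^p(I).
\end{equation}
The \emph{local rate} $\lambda_A(t)\in[0,\infty]$ is the infimum of the admissible numbers.
\end{df}

The only Cauchy problem involved in \eqref{eq:adm} is autonomous. The numerical counterpart of the local rate, for a given range $(\delta,\eta)$, is
\begin{equation}\label{eq:Lambda}
\Lambda(K,M)=\inf\Big\{\lambda>0:\ \Big\lceil\frac1{\lambda\delta(\epsilon)}\Big\rceil\Big(K\epsilon+\frac{M\eta(\epsilon)}\lambda\Big)\le1\ \text{ for some }\epsilon>0\Big\}.
\end{equation}
The set in \eqref{eq:Lambda} is a nonempty half-line, and $\Lambda$ is nondecreasing in both variables. For the range \eqref{eq:holder},
\begin{equation}\label{eq:Lambdaholder}
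\max\Big(\frac{K^\alpha}{m_\delta},\,m_\eta MK^\beta\Big)\le\Lambda(K,M)\le\max\Big(\frac{(2K)^\alpha}{m_\delta},\,2m_\eta M(2K)^\beta\Big).
\end{equation}
The upper bound comes from $\epsilon=1/(2K)$. For the lower bound, the inequality in \eqref{eq:Lambda} forces $\epsilon\le1/K$, $\lambda\ge M\eta(\epsilon)$ and $\lambda\ge K\epsilon/\delta(\epsilon)$.

\subsection{Statements and plan of the proofs}

\subsubsection{Diagonal perturbations}

Put $\nu=\lambda|I|$. In \cite{BL} the ratio $[A+\lambda]/[A]$ is bounded by a function that behaves like $\nu$ at $+\infty$ and like $|\nu|e^{|\nu|}$ at $-\infty$, and it is asked whether the factor $|\nu|$ is needed. The answer depends on the sign.

\begin{thm}\label{t:diag}
Let $A\in\cMR_p(I)$ and $\lambda\in\R$. Then $A+\lambda\in\cMR_p(I)$, and the following hold.
\begin{enumerate}
\item[(i)] If $\lambda\ge0$ and $A$ is causal, then $[A+\lambda]\le(2-e^{-\nu})[A]$.
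\item[(ii)] If $\lambda\le0$, then $[A+\lambda]\le(1+|\nu|^{1/q})\,e^{|\nu|}\,[A]$.
\end{enumerate}
The exponent $1/q$ is optimal. There is $c_p>0$ such that, for each $\nu\le-2$, some smooth scalar operator on $(0,1)$ satisfies $[A+\nu]\ge c_p|\nu|^{1/q}e^{|\nu|}[A]$.
\end{thm}

\subsubsection{Upper bounds for the regularity constant}

All our estimates for (Q1) come from the following theorem, which does not assume relative continuity.

\begin{thm}\label{t:main}
Let $A$ be a nonautonomous operator such that $A(t)\in\mr_p(I)$ for all $t\in I$ and $\int_I\lambda_A<\infty$. Then $A$ belongs to $\cMR_p(I)$, it is causal, and
\begin{equation}\label{eq:main}
[A]\le2\,\inf_{t\in I}\,[A(t)]\ \exp\Big(9\int_I\lambda_A(s)\,ds\Big).
\end{equation}
\end{thm}

\begin{thm}\label{t:upper}
Let $A$ have the range $(\delta,\eta)$, and let $A(t)$ have constants $(K(t),M(t))$ for each $t\in I$. If the integral below is finite, then $A\in\cMR_p(I)$ and
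\begin{equation}\label{eq:upper}
\log[A]\le\log\big(2\inf_IK\big)+9\int_I\Lambda\big(2K(t),2M(t)\big)\,dt .
\end{equation}
In particular, for the range \eqref{eq:holder},
\begin{equation}\label{eq:upperholder}
\log[A]\le\log\big(2\inf_IK\big)+9\int_I\Big(\frac{(4K(t))^\alpha}{m_\delta}+4m_\eta M(t)(4K(t))^\beta\Big)dt .
\end{equation}
\end{thm}

In \cite{BL} the frozen constants may be those of auxiliary operators $A_0(t)$. The two assumptions made there imply the following.
\begin{enumerate}
\item[\textbf{(A1)}] $A$ has a range $(\delta,\eta)$. For each $t\in I$ there is $A_0(t)\in\mr_p(I)$ such that $-A_0(t)$ generates a bounded $C_0$-semigroup and
\[
\|A(s)x-A_0(t)x\|_X\le\epsilon_0(t)\|x\|_D+\mu(t)\|x\|_X\qquad(x\in D,\ s\in I,\ |s-t|\le\rho(t)).
\]
Here $\rho=\delta\circ\epsilon_0$, $\mu=\eta\circ\epsilon_0$, $\epsilon_0=1/(2P)$ and $P=(K_0+1)(M_0+1)$, where $K_0(t)=[A_0(t)]$ and $M_0(t)=\sup_{\tau\ge0}\|e^{-\tau A_0(t)}\|$.
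\item[\textbf{(A2)}] This range has the form \eqref{eq:holder}, and $P^\alpha\in L^r(I)$. We put $\Gamma=\|P^\alpha\|_{L^r(I)}$ and $Z=\Gamma/m_\delta$.
\end{enumerate}
Once its exponents are collected, the estimate of \cite{BL} reads, for $r>1$,
\begin{equation}\label{eq:BL}
\log[A]\le C\Big(Z^{\frac r{r-1}}(1+\log Z)+m_\eta\,m_\delta^{-\frac1{\alpha+1}}\,\Gamma^{\frac{\beta+1}\alpha}Z^{\frac{\beta+1}{\alpha(r-1)}}+m_\eta+1\Big),
\end{equation}
with $C=C(|I|,\|A\|_\infty,p,r,\alpha,\beta)$. Under the same assumptions we improve both leading terms.

\begin{thm}\label{t:A1A2}
Assume \textbf{(A1)}. If the integral below is finite, then $A\in\cMR_p(I)$ and
\begin{equation}\label{eq:A1}
[A]\le3\,\inf_I\big(K_0\,e^{12|I|M_0\mu}\big)\,\exp\Big(9\int_I\Big(\frac1\rho+12M_0\mu\Big)\Big).
\end{equation}
Assume \textbf{(A1)} and \textbf{(A2)}, and put $\gamma=(\beta+\frac12)/\alpha$. If $r>1$, or if $r=1\ge\gamma$, then $A\in\cMR_p(I)$ and
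\begin{equation}\label{eq:A2}
\log[A]\le C\big(Z+m_\eta\Gamma^\gamma Z^\vartheta\big),\qquad
\vartheta=\begin{cases}0&\text{if }\gamma\le r,\\ \frac{\gamma-r}{r-1}&\text{if }\gamma>r,\end{cases}
\end{equation}
with $C=C(|I|,r,\alpha,\beta)$.
\end{thm}

When $m_\eta=0$ one may take $\beta=0$, so that $r=1$ is always covered in that case.

\subsubsection{Optimality}

The next theorem is a converse of Theorem~\ref{t:upper}, in which both the range and the time profiles of the frozen constants are prescribed.

\begin{thm}\label{t:lower}
Let $I=(0,1)$, and let $\delta>0$ and $\eta\ge0$ be arbitrary functions on $(0,\infty)$. Let $K,M:[0,1]\to[1,\infty)$ satisfy, for all $s,t\in[0,1]$ and $\epsilon>0$,
\begin{gather}
|t-s|\le\delta(\epsilon)\ \Longrightarrow\ \Big|\frac1{K(t)}-\frac1{K(s)}\Big|\le\epsilon,\label{eq:P1}\\
M(t)\le K(t),\qquad M(s)\le M(t)\max\Big(1,\frac{K(s)}{K(t)}\Big).\label{eq:P2}
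\end{gather}
Then there exist finite-dimensional spaces $D,X$ with $\|\cdot\|_X\le\|\cdot\|_D$, and a continuous operator $A$ with range $(\delta,\eta)$ and $\|A\|_\infty\le4$, such that
\[
[A(t)]\le CK(t),\qquad\sup_{\tau\ge0}\|e^{-\tau A(t)}\|_{\cL(X)}\le CM(t)\qquad(0\le t\le 1)
\]
with an absolute constant $C$, while
\begin{equation}\label{eq:lower}
\log[A]\ge\int_0^1\Lambda\big(K(t),M(t)\big)\,dt-10 .
\end{equation}
\end{thm}

The conditions hold for all constant profiles $1\le M\le K$. When $\eta=0$, condition \eqref{eq:P1} is satisfied by the true profile $K(t)=[A(t)]$ of any operator with that range, because
\[
1/[A(t)]=\inf\big\{\|L_{A(t)}v\|_{L^p(I;X)}:\ v\in\MR_0^p(I),\ \|v\|_{\MR^p(I)}=1\big\}
\]
is a $1$-Lipschitz function of $A(t)$. Condition \eqref{eq:P2} holds for $M=K^\theta$ with $0\le\theta\le1$, and for $M=\min(M_*,K)$ with a constant $M_*\geq1$. The restriction $M\le K$ loses nothing, since $M=K$ is always allowed in \eqref{eq:KM} when $|I|=1$. By \eqref{eq:Lambdaholder}, both terms of the integrand in \eqref{eq:upperholder} are optimal up to factors depending only on $\alpha$ and $\beta$.

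\subsubsection{Global solutions of quasilinear equations}

Let $\mathcal X$ be a Banach space into which $\MR^p(I)$ embeds compactly, and let $x$ belong to the trace space $\{w(a):w\in\MR^p(I)\}$. Consider
\begin{equation}\label{eq:QL}
u'+\mathbb A(u)u=\mathbb F(u)\quad\text{on }I,\qquad u(a)=x. \tag{QL}
\end{equation}
Here $\mathbb A$ maps $\mathcal X$ to nonautonomous operators and is continuous for $\|\cdot\|_\infty$. The map $\mathbb F:\mathcal X\to L^p(I;X)$ is continuous from the norm topology to the weak topology.

\begin{cor}\label{c:ql}
Suppose that each $\mathbb A(u)$ satisfies the hypotheses of Theorem~\ref{t:main}, and let $\mathcal E(u)$ be the logarithm of the right-hand side of \eqref{eq:main} for $\mathbb A(u)$. Suppose that there are $C\geq0$ and $\theta\in[0,1)$ such that, for all $u\in\mathcal X$,
\[
\mathcal E(u)+\log\big(1+\|\mathbb A(u)\|_\infty+\|\mathbb F(u)\|_{L^p(I;X)}\big)\le C+\theta\log(1+\|u\|_{\mathcal X}).
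\]
Then \eqref{eq:QL} has a solution in $\MR^p(I)$.
\end{cor}

The proofs below show that the right-hand sides of \eqref{eq:upper}, \eqref{eq:upperholder} and \eqref{eq:A2} all majorize $\mathcal E$. For $m_\eta=0$, it is therefore $Z(u)$ that may grow like a small multiple of $\log\|u\|_{\mathcal X}$, with $r=1$. The criterion of \cite{BL} imposes logarithmic growth on $Z(u)^{r/(r-1)}\log Z(u)$, with $r>1$.

\section{Weights and diagonal perturbations}\label{s:pert}

\subsection{Causality and exponential weights}

An estimate for a causal operator survives when the interval is shortened or the exponent of the weight is increased. The integration by parts behind this is Hardy's lemma, and it is also used in \cite{BL}.

\begin{lem}\label{l:causal}
Every $A_0\in\mr_p(I)$ is causal. If $A\in\cMR_p(I)$ is causal, then $L_A^J$ is bijective for every open interval $J\subset I$. Suppose moreover that $\Phi$ is a continuous seminorm on $D\times X$, that $\lambda\ge0$, and that
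\[
|\Phi(v,v')|_\lambda\le|L_Av|_\lambda\qquad(v\in\MR^p_0(I)).
\]
Then $|\Phi(v,v')|_{\lambda',J}\le|L_Av|_{\lambda',J}$ for all $\lambda'\ge\lambda$, $J\subset I$ and $v\in\MR_0^p(J)$.
\end{lem}

\begin{proof}
Take an element of the kernel of $L_{A_0}^{(a,c)}$, translate it so that its interval ends at $b$, and extend it by zero to the left. The result lies in the kernel of $L_{A_0}^I$, so it vanishes.

Now let $A$ be causal, $J=(c,d)$ and $f\in L^p(J;X)$. The function $(L_A^I)^{-1}(1_Jf)$ vanishes on $(a,c)$, so its restriction to $J$ solves $L_A^Jv=f$. This solution is unique, because an element of the kernel of $L_A^J$ extends by zero to an element of the kernel of $L_A^{(a,d)}$. Applying the hypothesis to $(L_A^I)^{-1}(1_Jf)$ gives the inequality on $J$ with $\lambda'=\lambda$.

For $\lambda'>\lambda$, put $\kappa=p(\lambda'-\lambda)$. By Fubini's theorem,
\[
|g|_{\lambda',J}^p=e^{-\kappa(d-a)}|g|_{\lambda,J}^p+\kappa\int_c^de^{-\kappa(s-a)}|g|^p_{\lambda,(c,s)}\,ds .
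\]
It remains to use the inequality already proved on each interval $(c,s)$.
\end{proof}

Since $\omega(1/\lambda,\cdot)$ is nonincreasing in $\lambda$, it follows that every $\lambda>\lambda_A(t)$ is admissible at $t$. It also follows that \eqref{eq:adm} passes to all subintervals.

\begin{lem}\label{l:frozen}
Let $A_0\in\mr_p(I)$ with $[A_0]\le K$. Then \eqref{eq:KM} holds with $M=K/|I|$. If $-A_0$ generates a bounded $C_0$-semigroup, it also holds with $M=\sup_{\tau\ge0}\|e^{-\tau A_0}\|$. Whenever \eqref{eq:KM} holds,
\begin{equation}\label{eq:frozen}
\big|\,\epsilon\|v\|_D+\eta\|v\|_X\big|_\lambda\le\Big(K\epsilon+\frac{M\eta}\lambda\Big)|L_{A_0}v|_\lambda\qquad(\epsilon,\eta\ge0,\ \lambda>0,\ v\in\MR_0^p(I)).
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{l:causal}, both $\big|\|v\|_D\big|_\lambda$ and $|I|\,|v'|_\lambda$ are at most $K|L_{A_0}v|_\lambda$. The first bound and \eqref{eq:KM} give \eqref{eq:frozen}. The two values of $M$ follow from Young's convolution inequality, applied after multiplication by the weight to
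\[
v(s)=\int_a^sv'(\sigma)\,d\sigma\qquad\text{and}\qquad v(s)=\int_a^se^{-(s-\sigma)A_0}(L_{A_0}v)(\sigma)\,d\sigma .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:diag}}

We may take $I=(0,T)$. The substitution $u(s)=e^{-\lambda s}v(s)$ is an automorphism of $\MR_0^p(I)$, and $f:=L_{A+\lambda}u=e^{-\lambda s}L_Av$. The graph norms of $A(t)$ and $A(t)+\lambda$ are equivalent. Hence $A+\lambda\in\cMR_p(I)$.

\paragraph{The case $\lambda\ge0$.} Put $w=e^{-\lambda s}v'=u'+\lambda u$. Lemma~\ref{l:causal} gives
\[
\|u\|_{L^p(I;X)}^p+\|u\|_{L^p(I;D)}^p+T^p\|w\|_{L^p(I;X)}^p\le[A]^p\|f\|^p_{L^p(I;X)}.
\]
Since $u(s)=\int_0^se^{-\lambda(s-\sigma)}w(\sigma)\,d\sigma$, we have $\|\lambda u\|_{L^p(I;X)}\le(1-e^{-\nu})\|w\|_{L^p(I;X)}$. Thus $\|u'\|_{L^p(I;X)}\le(2-e^{-\nu})\|w\|_{L^p(I;X)}$, which proves (i).

\paragraph{The case $\lambda<0$.} Here $\|v\|_{\MR^p(I)}\le[A]\|f\|_{L^p(I;X)}$. The norms of $u$ in $L^p(I;X)$ and $L^p(I;D)$ are at most $e^{|\nu|}$ times those of $v$. From $\|v(s)\|_X\le T^{1/q}\|v'\|_{L^p(I;X)}$ we get
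\[
\|u'\|_{L^p(I;X)}\le\Big(e^{|\nu|}+|\lambda|\,T^{1/q}\|e^{|\lambda|s}\|_{L^p(I)}\Big)\|v'\|_{L^p(I;X)}\le(1+|\nu|^{1/q})e^{|\nu|}\|v'\|_{L^p(I;X)}.
\]
This proves (ii).

\paragraph{Optimality.} Let $T=1$, $D=X=\C$, $h=1/|\nu|\le\frac12$ and $A(s)=-1/(s+h)$. The solution of $L_Av=g$ satisfies
\[
v(s)=(s+h)\int_0^s\frac{g(\sigma)}{\sigma+h}\,d\sigma,\qquad v'(s)=g(s)+\int_0^s\frac{g(\sigma)}{\sigma+h}\,d\sigma .
\]
H\"older's inequality gives $[A]\le C_ph^{-1/p}$. Now take $f=1_{(0,h)}e^{s/h}$, whose norm is at most $eh^{1/p}$. The solution of $L_{A+\nu}u=f$ equals $e^{s/h}(s+h)\log2$ for $s\ge h$. Hence $u'\ge h^{-1}e^{1/h-1}\log2$ on $(1-h,1)$, and
\[
[A+\nu]\ge h^{-1}e^{1/h-2}\log2\ge c_p\,h^{-1/q}e^{1/h}[A].
\]
This completes the proof. \qed

\section{Gluing along a dyadic tree}\label{s:glue}

In this section $A(t)\in\mr_p(I)$ for all $t\in I$. We measure a solution by the size of the error made in freezing $A$. If $L_A^J$ is bijective and $\lambda\ge0$, let $\Xi_\lambda(J)$ be the best constant in
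\[
|\omega(|J|,u)|_{\lambda,J}\le\Xi_\lambda(J)\,|L_Au|_{\lambda,J}\qquad(u\in\MR_0^p(J)),
\]
and put $Q_\lambda(J)=1+2\,\Xi_\lambda(J)$. For $\lambda\le\lambda'$, the quotient of the two weights varies on $J$ by the factor $e^{(\lambda'-\lambda)|J|}$. Therefore
\begin{equation}\label{eq:mono}
\lambda\mapsto e^{\lambda|J|}\,\Xi_\lambda(J)\quad\text{and}\quad\lambda\mapsto e^{\lambda|J|}Q_\lambda(J)\quad\text{are nondecreasing.}
\end{equation}
If $L_A^I$ is bijective, the identity $L_{A(t)}u=L_Au+(A(t)-A(\cdot))u$ shows that
\begin{equation}\label{eq:recover}
[A]\le\big(1+\Xi_0(I)\big)\,[A(t)]\qquad\text{for every }t\in I .
\end{equation}

\subsection{One interval and two adjacent intervals}

\begin{lem}\label{l:leaf}
Let $\lambda\le1/|J|$ be admissible at some $t\in J$. Then $L_A^J$ is bijective and $\Xi_\lambda(J)\le1$.
\end{lem}

\begin{proof}
For $u\in\MR_0^p(J)$ we have
\[
|L_Au-L_{A(t)}u|_{\lambda,J}\le|\omega(|J|,u)|_{\lambda,J}\le\tfrac12|L_{A(t)}u|_{\lambda,J}.
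\]
A Neumann series shows that $L_A^J$ is bijective and that $|L_{A(t)}u|_{\lambda,J}\le2|L_Au|_{\lambda,J}$. The second inequality in the display then gives $\Xi_\lambda(J)\le1$.
\end{proof}

\begin{lem}\label{l:glue}
Let $J_-$ and $J_+$ be the left and right halves of $J$, and suppose that $L_A^{J_-}$ and $L_A^{J_+}$ are bijective. Let $\lambda$ be admissible at some $t\in J$, and suppose that $k=\lambda|J|$ is an integer. Then $L_A^J$ is bijective and
\[
Q_\lambda(J)\le(1+k)\,Q_\lambda(J_-)\,Q_\lambda(J_+).
\]
\end{lem}

\begin{proof}
An element of the kernel of $L_A^J$ vanishes on $J_-$, and then on $J_+$. For existence, we use that
\[
\|(A(t)-A(s))x\|_X\le\omega(|J|,x)\le\min\big(2\,\omega(|J_\pm|,x),\ k\,\omega(1/\lambda,x)\big)\qquad(s\in J).
\]
Let $f\in L^p(J;X)$ and $u_-=(L_A^{J_-})^{-1}(f|_{J_-})$. We first continue $u_-$ to $J$ by means of the frozen equation. Set
\[
g=f+1_{J_-}(A(t)-A(\cdot))u_-,\qquad v=(L_{A(t)}^J)^{-1}g .
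\]
On $J_-$ we have $L_{A(t)}u_-=g$, so $v=u_-$ there by Lemma~\ref{l:causal}. Admissibility gives
\[
|\omega(|J|,v)|_{\lambda,J}\le\frac k2\,|g|_{\lambda,J}\le\frac k2\,Q_\lambda(J_-)\,|f|_{\lambda,J}.
\]
Next we correct the error on $J_+$. Let $w=(L_A^{J_+})^{-1}\big((A(t)-A(\cdot))v|_{J_+}\big)$, extended by zero to $J_-$. Then $u=v+w$ lies in $\MR_0^p(J)$ and solves $L_Au=f$. Moreover
\[
|\omega(|J|,u)|_{\lambda,J}\le\big(1+2\,\Xi_\lambda(J_+)\big)\,|\omega(|J|,v)|_{\lambda,J}.
\]
Hence $2\,\Xi_\lambda(J)\le k\,Q_\lambda(J_-)Q_\lambda(J_+)$. The claim follows because $Q_\lambda(J_\pm)\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\paragraph{A single interval.} Suppose that $\inf_I\lambda_A<1/|I|$. Lemma~\ref{l:leaf} applies to $I$ for each $\lambda\in(\inf_I\lambda_A,1/|I|]$, and \eqref{eq:mono} gives $\Xi_0(I)\le e^{\lambda|I|}$. Thus $\Xi_0(I)\le\exp\int_I\lambda_A$, and \eqref{eq:main} follows from \eqref{eq:recover}.

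\paragraph{The tree.} Suppose now that $\lambda_A\ge1/|I|$ on $I$. Starting from $I$, bisect an interval $J$ whenever $\lambda_A\ge1/|J|$ everywhere on $J$. After any positive number of bisections, each of the $n$ current intervals $H$ satisfies $\lambda_A\ge1/(2|H|)$ on $H$. Hence
\begin{equation}\label{eq:count}
n\le2\int_I\lambda_A .
\end{equation}
The process therefore stops. From now on $n$ is the number of final intervals, which we call leaves. Each leaf $H$ contains a point at which $1/|H|$ is admissible.

For an interval $J$ of the tree, put
\[
\lambda_J=\min\{1/|H|:\ H\subset J\text{ is a leaf}\}.
\]
This number is admissible at some point of $J$, and $\lambda_J|J|$ is a positive integer. By Lemmas~\ref{l:leaf} and~\ref{l:glue} and induction from the leaves, $L_A^J$ is bijective for every $J$ in the tree. In particular $A\in\cMR_p(I)$.

\paragraph{The recursion.} Set $R(J)=e^{\lambda_J|J|}Q_{\lambda_J}(J)$. For a leaf, $R(H)\le3e$ by Lemma~\ref{l:leaf}. If $J$ was bisected, then $\lambda_J\le\lambda_{J_\pm}$. Lemma~\ref{l:glue} and \eqref{eq:mono} give
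\[
R(J)\le(1+\lambda_J|J|)\prod_\pm e^{\lambda_J|J_\pm|}Q_{\lambda_J}(J_\pm)\le2\lambda_J|J|\;R(J_-)\,R(J_+).
\]
We share the cost of each bisected interval among the leaves it contains, in proportion to their lengths. Since $\lambda_J\le1/|H|$ for each leaf $H\subset J$,
\[
\sum_{J\text{ bisected}}\log(2\lambda_J|J|)\le\sum_{H\text{ leaf}}\ \sum_{J\supsetneq H}\frac{|H|}{|J|}\log\frac{2|J|}{|H|}\le n\sum_{i\ge1}\frac{(i+1)\log2}{2^i}=n\log8 .
\]
Consequently $1+\Xi_0(I)\le Q_0(I)\le R(I)\le(24e)^n$. As $2\log(24e)<9$, estimate \eqref{eq:main} follows from \eqref{eq:count} and \eqref{eq:recover}.

\paragraph{Causality.} Restricting $A$ to $(a,c)$ does not increase $\omega$. By Lemma~\ref{l:causal}, it does not increase the local rate either. What we have proved thus applies on $(a,c)$ and shows that $L_A^{(a,c)}$ is bijective. \qed

\section{Explicit estimates and extremal examples}\label{s:proofs}

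\subsection{General ranges}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
For all $\lambda,\epsilon>0$ we have
\[
\omega(1/\lambda,x)\le\Big\lceil\frac1{\lambda\delta(\epsilon)}\Big\rceil\big(\epsilon\|x\|_D+\eta(\epsilon)\|x\|_X\big).
\]
By \eqref{eq:frozen}, every $\lambda>\Lambda(2K(t),2M(t))$ is therefore admissible at $t$. Theorem~\ref{t:main} gives \eqref{eq:upper}, and \eqref{eq:Lambdaholder} then gives \eqref{eq:upperholder}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:A1}]
Let $M_1=\min(M_0,K_0/|I|)$. Fix $s,t\in I$ with $|s-t|\le\rho(t)$, let $\lambda>12M_1(t)\mu(t)$, and put $\Phi(x)=\epsilon_0(t)\|x\|_D+\mu(t)\|x\|_X$. Since $M_0\ge1$, we have $K_0\epsilon_0\le\frac14$. Lemma~\ref{l:frozen} yields
\[
|L_{A(s)}v-L_{A_0(t)}v|_\lambda\le|\Phi(v)|_\lambda\le\tfrac13|L_{A_0(t)}v|_\lambda .
\]
Hence $A(s)\in\mr_p(I)$ and $|L_{A_0(t)}v|_\lambda\le\frac32|L_{A(s)}v|_\lambda$. It follows that $[A(s)]\le\frac32K_0(t)e^{\lambda|I|}$ and $|\Phi(v)|_\lambda\le\frac12|L_{A(s)}v|_\lambda$. If also $\lambda\ge1/\rho(t)$, then $\omega(1/\lambda,\cdot)\le\Phi$, so $\lambda$ is admissible at $s$. We have shown that, for $|s-t|\le\rho(t)$,
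\begin{equation}\label{eq:near}
\lambda_A(s)\le\frac1{\rho(t)}+12M_1(t)\mu(t),\qquad[A(s)]\le\tfrac32K_0(t)\,e^{12|I|M_1(t)\mu(t)} .
\end{equation}
Take $s=t$ and apply Theorem~\ref{t:main}.
\end{proof}

\subsection{Ranges of H\"older type}

\begin{proof}[Proof of \eqref{eq:A2}]
Constants depend only on $|I|,r,\alpha,\beta$. Put $Y=P^\alpha\ge1$, so that $Z\ge\Gamma\ge|I|^{1/r}$. We have $\rho=2^{-\alpha}m_\delta/Y$, $\mu=m_\eta(2P)^\beta$ and $M_1\le(P/|I|)^{1/2}$. Therefore
\[
\frac1\rho+12M_1\mu\le\psi(Y),\qquad\psi(y):=C\Big(\frac y{m_\delta}+m_\eta y^\gamma\Big).
\]
Some $t\in I$ satisfies $Y(t)\le|I|^{-1/r}\Gamma$. At this point, \eqref{eq:near} and $K_0\le Y$ give $\log(2[A(t)])\le C(Z+m_\eta\Gamma^\gamma)$. It remains to bound $\int_I\lambda_A$.

If $\gamma\le r$, then $\int_I\lambda_A\le\int_I\psi(Y)\le C(Z+m_\eta\Gamma^\gamma)$ by H\"older's inequality.

If $\gamma>r>1$, put $Y_*=L\Gamma Z^{1/(r-1)}$ with $L\ge1$. By Chebyshev's inequality,
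\[
|\{Y>Y_*\}|\le L^{-r}Z^{-\frac r{r-1}}=L^{1-r}\,\frac{m_\delta}{Y_*}.
\]
For a large enough $L=L(|I|,r,\alpha)$, this is less than both $|I|$ and $2^{-\alpha}m_\delta/Y_*$. Every $s\in I$ is then within distance $2^{-\alpha}m_\delta/Y_*$ of a point $t\in I$ with $Y(t)\le Y_*$, and this distance is at most $\rho(t)$. By \eqref{eq:near}, $\lambda_A\le\psi(\min(Y,Y_*))$ on $I$. Hence
\[
\int_I\lambda_A\le C\big(Z+m_\eta\Gamma^rY_*^{\gamma-r}\big)\le C\big(Z+m_\eta\Gamma^\gamma Z^\vartheta\big).
\]
In both cases Theorem~\ref{t:main} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}

We divide $I$ into intervals whose lengths are about $1/\Lambda$, and attach two coordinates to each of them. During each interval the solution passes from one pair of coordinates to the next and gains a fixed factor. A frozen operator contains at most one of these transfers, so it does not see the accumulated growth.

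Put $\lambda(t)=\Lambda(16K(t),M(t))$. By \eqref{eq:P1}, $1/K$ is continuous on $[0,1]$, so $K$, $M$ and $\lambda$ are bounded. If $\int_0^1\lambda\le1$, it suffices to take $D=X=\C$ and $A=1$, for which $\frac12\le[A]\le4$. We therefore assume that $\int_0^1\lambda>1$.

\paragraph{The subdivision.} Write $3J$ for the closed interval with the same centre as $J$ and three times its length, intersected with $[0,1]$. Starting from $I$, bisect $J$ whenever $|J|\sup_{3J}\lambda>1$. This ends with $n\ge2$ dyadic intervals $J_j=(\tau_{j-1},\tau_j)$, of lengths $h_j\ge2^{-n}$. Since $\lambda\le1/h_j$ on $3J_j$,
\begin{equation}\label{eq:n}
n\ge\int_0^1\lambda\ge\int_0^1\Lambda(K(t),M(t))\,dt .
\end{equation}
The parent of $J_j$ was bisected. So there is a point $t_j$, within distance $4h_j$ of every point of $\overline{J_j}$, with $\lambda(t_j)>1/(2h_j)$. If $J_i$ were adjacent to $J_j$ with $h_i\ge4h_j$, we would have $t_j\in3J_i$ and $\lambda(t_j)\le1/(4h_j)$, which is false. Hence
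\begin{equation}\label{eq:h}
\tfrac12\le h_{j+1}/h_j\le2 .
\end{equation}

Put $K_j=K(\tau_j)$ and $M_j=M(\tau_j)$. As $\lambda(\tau_j)<2/h_j$, some $\epsilon>0$ satisfies $\lceil h_j/(2\delta(\epsilon))\rceil\,\epsilon\le1/(16K_j)$. By \eqref{eq:P1}, $1/K$ oscillates by at most $1/(16K_j)$ on any interval of length $h_j/2$. It follows that
\begin{equation}\label{eq:Kj}
K_j/2\le K(t)\le2K_j\qquad\text{if }|t-\tau_j|\le4h_j .
\end{equation}
In particular $K(t_j)\le2K_j$, and $M(t_j)\le2M_j$ by \eqref{eq:P2}. Thus $1/(2h_j)<\Lambda(32K_j,2M_j)$, so that
\[
\lceil2h_j/\delta(\epsilon)\rceil\big(32K_j\epsilon+4M_jh_j\eta(\epsilon)\big)>1\qquad\text{for every }\epsilon>0.
\]
Since $\lceil2y\rceil\le3\max(1,y)$, we obtain
\begin{equation}\label{eq:room}
\min\big(1,\delta(\epsilon)/h_j\big)\le96\big(K_j\epsilon+M_jh_j\eta(\epsilon)\big)\qquad(\epsilon>0).
\end{equation}

\paragraph{The operator.} Let $B=16e^7$, $C_0=192B$, $m_j=C_0M_j$ and $d_j=C_0K_j/h_j$. Note that $1\le m_j\le h_jd_j\le d_j$. For $x=(y_j,z_j)_{1\le j\le n}\in\C^{2n}$, set
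\[
\|x\|_X^p=\sum_j\big(|y_j|^p+m_j^p|z_j|^p\big),\qquad\|x\|_D^p=\sum_jd_j^p\big(|y_j|^p+|z_j|^p\big).
\]
Introduce the coefficients
\[
a_j(t)=\frac1{h_j}+\frac{d_j}{C_0K(t)},\qquad
\tilde a_j(t)=\frac1{h_j}+\frac{d_j}{C_0m_jK(t)},\qquad
b_j(t)=\frac B{h_j^2}\operatorname{dist}(t,\R\setminus J_j).
\]
They satisfy $1\le h_j\tilde a_j\le h_ja_j=1+K_j/K(t)$ and $0\le b_j\le B/h_j$. With the convention $b_0z_0=0$, define
\[
A(t)x=\Big(a_j(t)y_j-b_{j-1}(t)z_{j-1},\ \ \tilde a_j(t)z_j-\frac{y_j}{h_j}\Big)_{1\le j\le n}.
\]

\paragraph{Norm and range.} We have $A(t)=S+(C_0K(t))^{-1}W-N(t)$, where
\[
Sx=\Big(\frac{y_j}{h_j},\frac{z_j-y_j}{h_j}\Big)_j,\qquad Wx=\Big(d_jy_j,\frac{d_jz_j}{m_j}\Big)_j,\qquad N(t)x=\big(b_{j-1}(t)z_{j-1},0\big)_j .
\]
As maps from $D$ to $X$, $W$ is an isometry, $\|S\|\le2$ and $\|N(t)\|\le1$. So $\|A\|_\infty\le4$. If $|t-s|\le\delta(\epsilon)$, then \eqref{eq:room} gives
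\[
|b_j(t)-b_j(s)|\le\frac B{h_j}\min\Big(1,\frac{\delta(\epsilon)}{h_j}\Big)\le\tfrac12\big(\epsilon\,d_j+\eta(\epsilon)\,m_j\big).
\]
Hence $\|(N(t)-N(s))x\|_X\le\frac12(\epsilon\|x\|_D+\eta(\epsilon)\|x\|_X)$. By \eqref{eq:P1}, the term containing $W$ contributes at most $\epsilon\|x\|_D/C_0$. Thus $(\delta,\eta)$ is a range of $A$.

\paragraph{The frozen regularity constant.} Fix $t\in\overline{J_i}$ and evaluate all coefficients at $t$. Then $b_j=0$ for $j\ne i$. Let $v=(y_j,z_j)_j$ solve $L_{A(t)}v=f=(f_j,g_j)_j$, and put $\tilde f_j=f_j+b_{j-1}z_{j-1}$. Young's inequality in $L^p(I)$ gives
\begin{equation}\label{eq:young}
\|y_j\|_p\le\frac{\|\tilde f_j\|_p}{a_j},\qquad\|z_j\|_p\le\|y_j\|_p+\frac{\|g_j\|_p}{\tilde a_j}.
\end{equation}
We have $\tilde f_j=f_j$ unless $j=i+1$. Using \eqref{eq:young} with $j=i$, the single extra term satisfies
\[
b_i\|z_i\|_p\le B\big(\|f_i\|_p+\|g_i\|_p\big)\le2B\|f\|_{L^p(I;X)}.
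\]
Also $d_j/a_j\le C_0K(t)$ and $d_j/\tilde a_j\le C_0K(t)m_j$. Multiplying \eqref{eq:young} by $d_j$ and summing $p$-th powers, we get $\|v\|_{L^p(I;D)}\le CK(t)\|f\|_{L^p(I;X)}$ with an absolute constant. Since $\|v\|_X\le\|v\|_D$ and $\|v'\|_X\le\|f\|_X+4\|v\|_D$, it follows that $[A(t)]\le CK(t)$.

\paragraph{The frozen semigroup.} With the same $t$, let $(y_j,z_j)_j(\tau)=e^{-\tau A(t)}x$, where $x=(y_j^0,z_j^0)_j$. Norms of scalar functions are now taken on $(0,\infty)$. We have $\|y_i\|_1\le h_i|y_i^0|$ and $\|z_i\|_1\le h_i|z_i^0|+\|y_i\|_1$, so $b_i\|z_i\|_1\le2B\|x\|_X$. The numbers $\theta_j=|y_j^0|+b_{j-1}\|z_{j-1}\|_1$ therefore have $\ell^p$ norm at most $(1+2B)\|x\|_X$. Variation of constants gives
\[
\|y_j\|_\infty\le\theta_j,\qquad\|y_j\|_1\le\frac{\theta_j}{a_j},\qquad\|z_j\|_\infty\le|z_j^0|+\frac{\theta_j}{h_ja_j}.
\]
By \eqref{eq:P2},
\[
\frac{m_j}{h_ja_j}=\frac{C_0M_j}{1+K_j/K(t)}\le C_0M(t).
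\]
Hence $\|e^{-\tau A(t)}x\|_X\le CM(t)\|x\|_X$ for all $\tau\ge0$.

\paragraph{Growth.} Let $f$ have $y_2$-component $h_1^{-1}1_{J_1}$ and all other components zero. Then $\|f\|_{L^p(I;X)}=h_1^{-1/q}\le2^n$. Let $u=(y_j,z_j)_j$ solve the nonautonomous problem \eqref{eq:cp}. Its components are nonnegative, because the off-diagonal entries of $-A(t)$ are nonnegative.

For $j<n$, it follows from \eqref{eq:h} and \eqref{eq:Kj} that $a_j$, $\tilde a_j$ and $a_{j+1}$ are at most $6/h_j$ on $J_j$. In particular $y_2(\tau_1)\ge e^{-6}$. For $2\le j<n$ and $s=\tau_{j-1}+\sigma h_j$ with $0\le\sigma\le1$, we find successively
\[
y_j(s)\ge e^{-6\sigma}y_j(\tau_{j-1}),\qquad z_j(s)\ge\sigma e^{-6\sigma}y_j(\tau_{j-1}),
\]
and
\[
y_{j+1}(\tau_j)\ge Be^{-6}\,y_j(\tau_{j-1})\int_0^1\sigma\min(\sigma,1-\sigma)\,d\sigma=2e\,y_j(\tau_{j-1}).
\]
Therefore
\[
\|u\|_{\MR^p(I)}\ge\|u'\|_{L^1(I;X)}\ge y_n(\tau_{n-1})\ge e^{-6}(2e)^{n-2}.
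\]
So $[A]\ge e^{n-8}/4\ge e^{n-10}$, and \eqref{eq:n} gives \eqref{eq:lower}. \qed

\begin{rem}
For every $p$ the spaces can be taken to be Hilbert spaces, with $C$ then depending on $p$. Define the norms of $X$ and $D$ with the exponent $2$. Only the summation of \eqref{eq:young} needs a new argument. With $\mathcal M$ the uncentred maximal operator, we have the pointwise bounds $|y_j|\le\mathcal M\tilde f_j/a_j$ and $|z_j|\le\mathcal My_j+\mathcal Mg_j/\tilde a_j$. One concludes by the boundedness of $\mathcal M$ on $L^p(\R;\ell^2)$ \cite{FS}.
\end{rem}

\subsection{Examples}

The frozen matrices constructed above are triangular with positive diagonal, so they are maximally regular on the half-line as well. The embedding is compact because the dimension is finite. These operators thus belong to the setting of \cite{BL}, with $A_0=A$. In both examples below we take the range \eqref{eq:holder} with $m_\eta=0$, and $M=1$.

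\begin{ex}
Let $K\ge1$ be constant. The operator given by Theorem~\ref{t:lower} has $\Gamma\le C_\alpha K^\alpha$ for every $r$. By \eqref{eq:Lambdaholder},
\[
\log[A]\ge K^\alpha/m_\delta-10\ge Z/C_\alpha-10 .
\]
So the term $Z$ in \eqref{eq:A2} cannot be improved, whatever the value of $r$.
\end{ex}

\begin{ex}
For $0<\kappa<1$, the profile $K(t)=\min(1,t+\kappa)^{-1/\alpha}$ satisfies \eqref{eq:P1}. The corresponding operator has $\log[A]\ge\log(1/\kappa)-10$. For each $r<1$, however, $\int_0^1P^{\alpha r}$ stays bounded as $\kappa\to0$. So no bound in terms of $\Gamma$ exists for $r<1$.
\end{ex}

\section{Application to quasilinear equations}\label{s:ql}

The argument is the Schauder fixed point scheme of \cite{AC,BL}, with \eqref{eq:main} as the linear estimate.

\begin{proof}[Proof of Corollary~\ref{c:ql}]
Choose $w\in\MR^p(I)$ with $w(a)=x$, and set
\[
\mathcal Tu=w+L_{\mathbb A(u)}^{-1}\big(\mathbb F(u)-w'-\mathbb A(u)w\big)\qquad(u\in\mathcal X).
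\]
Theorem~\ref{t:main} and the growth condition give $\|\mathcal Tu\|_{\MR^p(I)}\le C'(1+\|u\|_{\mathcal X})^\theta$. So $\mathcal T$ maps a sufficiently large closed ball of $\mathcal X$ into a relatively compact subset of that ball.

If $u_k\to u$ in $\mathcal X$, then $L_{\mathbb A(u_k)}\to L_{\mathbb A(u)}$ in operator norm, and the inverses converge in operator norm too. Hence $\mathcal Tu_k\to\mathcal Tu$ weakly in $\MR^p(I)$, and so strongly in $\mathcal X$. Schauder's theorem provides a fixed point of $\mathcal T$, which solves \eqref{eq:QL}.
\end{proof}

\section{Conclusion and perspectives}

In the worst case, the cost of time dependence in \eqref{eq:cp} is the exponential of the integral of a local rate. For a given range of relative continuity this rate is $\Lambda(K,M)$, up to absolute factors in its arguments and in front of it. For ranges of H\"older type it is comparable to $K^\alpha/m_\delta+m_\eta MK^\beta$.

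Three points remain open. We have not determined the best absolute factors, which matter when $\Lambda$ grows faster than any power of $K$. We do not claim that the exponents of the $m_\eta$ term in \eqref{eq:A2} are optimal: the sharp statement is the integral form \eqref{eq:upperholder}. Finally, the extremal operators act on spaces that depend on the data, and smaller bounds may hold for particular classes of differential operators.

\end{document}
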